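\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\title{Ruled quadrics and quadratic forms of dimension twelve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\CH}{\textup{CH}}
\newcommand{\SL}{\textup{SL}}
\newcommand{\SU}{\textup{SU}}
\newcommand{\Spin}{\textup{Spin}}
\newcommand{\step}[1]{\smallskip\textit{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{blank}[thm]{}

\begin{document}
\maketitle

\begin{abstract}
We show that an anisotropic 12-dimensional quadratic form with first Witt index 2, over any field of characteristic not 2, is divisible by a binary form. Its quadric is therefore birational to $X(J)\times\mathbb{P}^1$, where $X(J)$ is the variety of traceless rank one elements of a Jordan algebra of degree 6. This settles the first open case of Totaro's ruledness conjecture, which now holds for all forms of dimension at most 15. The proof uses similarity factors over function fields of quadrics, and an isotropy criterion for groups of type $E_7$.
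\end{abstract}

A basic question in the birational classification of quadrics is which of them are \textit{ruled}, that is, birational to $Y\times\mathbb{P}^1$ for some variety $Y$. Let $q$ be an anisotropic quadratic form over a field $k$ of characteristic not 2, and let $Q$ be its quadric. The \textit{first Witt index} $i_1(q)$ is the Witt index of $q$ over $k(Q)$. It follows from a theorem of Karpenko that $Q$ is not ruled when $i_1(q)=1$ (see \cite{To07}). Totaro conjectured the converse.

\begin{conj}\label{Conj}\cite[Conj.\ 3.1]{To07}
If $i_1(q)>1$, then $Q$ is ruled over $k$.
\end{conj}

He proved this for forms of dimension at most 10, of dimension 14, and of odd dimension at most 17 \cite{To07}, \cite{To09}. Dimensions 10 and 14 rest on structure theorems, due to Izhboldin and Totaro respectively. In dimension 12 the possible splitting patterns are known from Vishik's work \cite{Vi04}, but the forms with pattern $(2,2,2)$ had not been described. Our main result describes them.

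\begin{thm}\label{Main}
Let $q$ be an anisotropic form of dimension 12 with $i_1(q)=2$. Then $q\cong\qf{1,-a}\otimes b$ for some $a\in k^*$ and some 6-dimensional form $b$.
\end{thm}

For forms in $I^3$ this is Pfister's theorem \cite{Pf66}. The analogous statement in dimension 16 is false, by an example of Vishik (see \cite{To09}). The pair $(a,b)$ defines a reduced Jordan algebra $J=\textup{Sym}(M_6(k(\sqrt a)),\sigma_b)$, and hence one of the projective homogeneous varieties $X(J)$ studied by MacDonald \cite{Mac09}.

\begin{thm}\label{Ruled}
The quadric of an anisotropic 12-dimensional form $q$ is ruled if and only if $i_1(q)>1$. If $i_1(q)=2$, it is birational to $X(J)\times\mathbb{P}^1$. Consequently Conj.\ \ref{Conj} holds for all forms of dimension at most 15.
\end{thm}

We do not prove the conjecture in general. The first case left open is dimension 16.

\begin{blank}\textbf{Quadratic splitting fields.}
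To prove Thm.\ \ref{Main} we must find a quadratic extension of $k$ over which $q$ is hyperbolic. Such an extension exists over $k(Q)$. By studying similarity factors we descend it to an extension of $k$ whose degree is twice an odd number. Springer's theorem does not remove the odd factor, since the quadratic extension is not known in advance. For that we use the following.
\end{blank}

\begin{thm}(See Thm.\ \ref{E7})
In characteristic 0, let $\xi$ be a torsor under the split simply connected group of type $E_7$. If the Rost invariant of $\xi$ is the Arason invariant of a 12-dimensional form in $I^3$, then the group twisted by $\xi$ is isotropic.
\end{thm}

Isotropy criteria of this kind are due to Garibaldi, Petrov and Semenov \cite{GPS16} for one symbol, and to Geldhauser and Petrov \cite{GP} for two symbols with a common slot. We give a direct proof, because we need the conclusion over the ground field, with no extension of odd degree.

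\begin{blank}\textbf{Notational conventions.}
All fields have characteristic not 2. We write $\sim$ for Witt equivalence, $i_W$ for the Witt index, and $G(\phi)$ for the group of similarity factors of $\phi$. Our Pfister forms are $\pf{a_1,\dots,a_r}=\bigotimes\qf{1,-a_i}$, and the pure part $\pi'$ is defined by $\pi=\qf1\perp\pi'$. The Arason invariant is $e_3$; its kernel on $I^3$ is $I^4$. A field \textit{splits} a form if the form is hyperbolic over it.
\end{blank}

Section \ref{Forms} collects what we need about forms of small dimension and about conics. In Section \ref{Sim} we show that certain functions on quadrics are similarity factors up to constants. Section \ref{Odd} uses this to find a splitting field of degree $2$ modulo $4$, and Section \ref{Exc} replaces it by a quadratic one. The main theorems are deduced in Section \ref{End}.

\section{Quadratic forms}\label{Forms}

We freely use the following standard results, found in \cite{EKM08}: Springer's theorems on odd degree extensions and on discretely valued fields, the subform theorem, the Arason--Pfister Hauptsatz, Scharlau's norm principle, and the fact that an anisotropic form split by the function field of a neighbour of a Pfister form $\pi$ is divisible by $\pi$. We also note that if $[F:k]\equiv2\bmod4$, then $F$ embeds over $k$ in an extension of degree at most 2 of some odd degree extension of $k$. This is seen by tensoring $F$ with a maximal odd degree extension of $k$.

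\begin{blank}\label{Known}\textbf{Known results.}
\begin{enumerate}
\item[(a)] A non-zero anisotropic form in $I^3$ of dimension $<12$ is similar to a 3-fold Pfister form. A 12-dimensional form in $I^3$ is isometric to $\pf a\otimes\qf{u_1,\dots,u_6}$ with $-u_1\cdots u_6$ a square \cite{Pf66}.
\item[(b)] A non-zero anisotropic form in $I^4$ of dimension $<24$ is similar to a 4-fold Pfister form \cite{Ho98a}.
\item[(c)] An anisotropic 8-dimensional form with $i_1>1$ is divisible by a binary form \cite{Ho98b}. An anisotropic 12-dimensional form with $i_1>2$ is a Pfister neighbour (see \cite{Ho95}, \cite{IV00}, \cite{Vi04}).
\item[(d)] If $\phi,\psi$ are anisotropic and $\psi$ is isotropic over the function field of $\phi$, then $\dim\psi-i_1(\psi)\geq\dim\phi-i_1(\phi)$ \cite{KM03}.
\end{enumerate}
\end{blank}

\begin{blank}\label{Conics}\textbf{Conics.}
Let $C$ be a smooth conic over a field $F$, and $K=F(C)$.
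\begin{enumerate}
\item[(a)] The extension $K/F$ is excellent: the anisotropic part over $K$ of any $F$-form is defined over $F$. A Pfister form over $K$ which is defined over $F$ is defined by a Pfister form \cite{ELW77}.
\item[(b)] A class in $W(K)$ whose second residues all vanish comes from $W(F)$.
\item[(c)] Suppose $C$ is the conic of a quaternion division algebra $D$, and fix a point $\infty\in C$ of degree 2. Morita equivalence gives an injective $W(F)$-linear map $s\mapsto s_K$ from the Witt group of skew-hermitian forms over $D$ to $W(K)$. Its image consists of the classes with zero second residues away from $\infty$ and zero first residue at $\infty$. For a pure quaternion $j\neq0$, the form $\qf j_K$ is similar to $\pf{j^2}$.
\item[(d)] In (c), if $s$ is anisotropic then so is $s_K$ \cite{PSS01}.
\end{enumerate}
Parts (b) and (c) go back to Parimala and Pfister; see the two exact sequences in the introduction of \cite{QT25}.
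\end{blank}

\begin{blank}\label{Herm}\textbf{Hermitian forms.}
Let $E=k(\sqrt a)$ be a quadratic field extension. The multiples of $\pf a$ are the trace forms $q_h$ of hermitian forms $h$ over $E/k$. By Jacobson's theorem $q_h$ determines $h$, and $i_W(q_h)=2i_W(h)$. So the anisotropic part of a multiple of $\pf a$ is again a multiple. Also, two anisotropic multiples $\phi,\psi$ with $i_W(\phi\perp-\psi)\geq4$ have a common subform $x\pf{a,d}$. If $h$ has even rank, then $q_h\in I^3$ if and only if $h$ has trivial discriminant.
\end{blank}

\begin{lem}\label{Kernel}
Let $q$ be as in Thm.\ \ref{Main}. Then $q$ is split by a quadratic extension of $k(Q)$. Moreover $q\in I^2$, and its Clifford invariant is the class of a quaternion algebra.
\end{lem}

\begin{proof}
This is contained in Vishik's list of splitting patterns, and we recall the reason. Since $i_1(q)=2$, in the motive of $Q$ the Tate motive $\mathbb{Z}$ is connected to $\mathbb{Z}\{9\}$, and $\mathbb{Z}\{1\}$ is connected to $\mathbb{Z}\{10\}$, but these two pairs lie in different summands \cite{Vi04}, \cite{EKM08}. The excellent connections \cite{Vi11} join $\mathbb{Z}\{2\}$ to $\mathbb{Z}\{9\}$ and $\mathbb{Z}\{1\}$ to $\mathbb{Z}\{8\}$. So $\mathbb{Z}\{2\}$ and $\mathbb{Z}\{8\}$ are not connected. Over $k(Q)$ these are the bottom and top Tate motives of the 8-dimensional anisotropic part $q_1$ of $q$. Hence $i_1(q_1)>1$, and $q_1$ is divisible by a binary form by \ref{Known}(c).

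It follows that $q_1\in I^2$, with Clifford invariant of index at most 2. The same holds for $q$, because $k$ is algebraically closed in $k(Q)$ and, by Merkurjev's index reduction theorem, $k(Q)$ can only lower an index which is at least 32, and then only by a factor of 2.
\end{proof}

We denote this quaternion algebra by $D$, and its norm form by $\rho$.

\begin{lem}\label{Symbol}
Let $q$ be as in Thm.\ \ref{Main} and let $L/k$ be a field extension. Suppose $q_L\equiv\pi+\mu\rho \bmod I^4L$, where $\pi$ is a 3-fold Pfister form over $L$ and $\mu\in L^*$. Then $q$ is split by an extension of $L$ of degree at most 2.
\end{lem}

\begin{proof}
By the Hauptsatz, an extension of $L$ splits $q$ if and only if it splits both $\pi$ and $\rho$. So over any field containing $L$, the form $q$ has a splitting field of degree at most 2 exactly when the 10-dimensional form $\psi=\pi'\perp-\rho'$ is isotropic. By Lemma \ref{Kernel}, $\psi$ is isotropic over $L(Q)$.

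If $q_L$ is isotropic, then $L(Q)/L$ is purely transcendental, so $\psi$ is isotropic. If $q_L$ is anisotropic and $i_1(q_L)=2$, then $\psi$ is isotropic by \ref{Known}(d). Otherwise $q_L$ is a Pfister neighbour by \ref{Known}(c). Its 4-dimensional complement is then similar to $\rho_L$. Any splitting field of $\rho_L$ splits the Pfister form and the complement, and therefore splits $q$.
\end{proof}

\section{Similarity factors}\label{Sim}

Let $\phi$ be a form over a field $F$, and $Y$ a smooth $F$-variety. We call $p\in F(Y)^*$ \textit{$\phi$-admissible} if $F(Z)$ splits $\phi$ for every prime divisor $Z\subset Y$ along which $p$ has odd order. By taking residues, one sees that every element of $F^*\cdot G(\phi_{F(Y)})$ is admissible. We prove the converse in two cases.

\begin{lem}\label{ConicLemma}
Let $Y$ be a smooth conic, and suppose the anisotropic part of $\phi_{F(Y)}$ is zero or similar to a Pfister form. Then every $\phi$-admissible function on $Y$ lies in $F^*\cdot G(\phi_{F(Y)})$.
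\end{lem}

\begin{proof}
We may assume the anisotropic part is $\lambda\pi$ with $\pi$ a Pfister form. If $p$ is admissible, then all second residues of $p\phi$ vanish. By \ref{Conics}(a),(b), both $\lambda\pi$ and $p\lambda\pi$ are defined over $F$, so they represent constants $c,c'\in F^*$. Then $\lambda\pi\cong c\pi$ and $p\lambda\pi\cong c'\pi$, so $pc/c'\in G(\pi)=G(\phi_{F(Y)})$.
\end{proof}

\begin{prop}\label{Threefold}
Let $\pi=\pf a\perp-\phi$ be a 3-fold Pfister form over $F$, where $\phi=\pf a\otimes\qf{d,f,-df}$. Let $g$ be a form such that $\phi\perp-g$ is anisotropic. Assume either $\dim g\in\{1,2\}$, or $g=b\pf a\perp\qf c$. Let $N$ be the quadric of $\pf a\perp-g$. Then every $\pi$-admissible function on $N$ lies in $F^*\cdot G(\pi_{F(N)})$.
\end{prop}

\begin{proof}
We use induction on $n=\dim g$. The case $n=1$ is Lemma \ref{ConicLemma}, so let $n\geq2$. Put $E=F(\sqrt a)$ and $\mathcal{G}=F^*\cdot G(\pi_{F(N)})$, and let $W$ be the underlying space of $g$. A non-zero linear form $\ell$ on $W$ defines a reduced hyperplane section $N_\ell$ of $N$. Let $B$ be the projective scheme of pairs $(\Lambda,[\ell])$, where $\Lambda$ is a totally isotropic subspace of $\phi\perp-g$ of dimension $n-1$, and $[\ell]\in\mathbb{P}(W^*)$ vanishes on the projection of $\Lambda$ to $W$.

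\step{Step 1: Let $\ell$ be defined over an extension $F'/F$. Then $[\ell]$ lifts to $B(F')$ if and only if the function field of each component of $N_\ell$ splits $\pi$.}
Let $g_0$ be the non-degenerate part of $g|_{\ker\ell}$. Then $N_\ell$ is the quadric of $\pf a\perp-g_0$, or a cone over it.

Suppose $(\Lambda,[\ell])\in B(F')$. If $\Lambda\to W$ is not injective, then $\phi_{F'}$ is isotropic, so $F'$ splits $\pi$. Otherwise $\Lambda$ is a graph over $\ker\ell$, and so $g_0\subset\phi_{F'}$. Then $\pf a\perp-g_0$ is a subform of $\pi_{F'}$, and it is isotropic on each component of $N_\ell$.

Conversely, suppose the components split $\pi$. We claim $g_0\subset\phi_{F'}$. This is clear if $g_0=0$. It also holds if $F'$ splits $\pi$, since then $i_W(\phi_{F'})\geq2$. In the remaining case it follows from the subform theorem and Witt cancellation. Extend the embedding by zero on the radical of $g|_{\ker\ell}$, and let $\Lambda$ be its graph.

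\step{Step 2: $\CH_0(B)$ is generated by a point with residue field $E$.}
The fibres of the projection from $B$ to the variety $B'$ of subspaces $\Lambda$ are projective spaces, so $\CH_0(B)\cong\CH_0(B')$. For $n=2$, $B'$ is an anisotropic quadric. For $n=3$, write $\phi\perp-g=\psi\perp\qf{-c}$, where $\psi$ is an 8-dimensional multiple of $\pf a$. Since $\psi$ has even Witt index over every field, $B'$ has a point exactly when $\psi$ is isotropic. A projective homogeneous variety with a point is rational, so $B'$ is stably birational to the quadric of $\psi$, and has the same $\CH_0$.

For an anisotropic quadric, the degree identifies $\CH_0$ with $2\mathbb{Z}$, by the theorem of Swan and Karpenko (see \cite{EKM08}). So the same is true for $B$. Finally $B(E)\neq\emptyset$, because $E$ splits $\phi$.

\step{Step 3: Norms of linear forms.}
Fix $0\neq\ell_0\in W^*$. For a closed point $y=(\Lambda,[\ell_y])$ of $B$, put
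$$\nu_y=N_{F(y)(N)/F(N)}(\ell_y/\ell_0),$$
which is well defined modulo $F^*$. We claim that $\nu_y\in\mathcal{G}$. This holds if $F(y)=E$, by the norm principle. By Step 2 it is enough to show that $y\mapsto\nu_y$ induces a homomorphism $\CH_0(B)\to F(N)^*/\mathcal{G}$.

Let $\Gamma$ be the normalization of an integral curve in $B$, and let $u\in F(\Gamma)^*$. Choose $\ell\in W^*\otimes F(\Gamma)$ representing the map $\Gamma\to\mathbb{P}(W^*)$. Apply Weil reciprocity to $u$ and $\ell/\ell_0$ on the curve $\Gamma_{F(N)}$. At a point coming from a closed point $y\in\Gamma$, the tame symbol is $(\ell_y/\ell_0)^{\textup{ord}_y(u)}$ times an element of $F(y)^*$. At every other point $u$ is a unit, so the tame symbol is trivial unless the point corresponds to a component of $N_\ell\subset N_{F(\Gamma)}$. In that case the residue field splits $\pi$ by Step 1, so its norms lie in $\mathcal{G}$. Thus $\prod_y\nu_y^{\textup{ord}_y(u)}\in\mathcal{G}$, as required.

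\step{Step 4: The induction.}
Let $p$ be admissible. Choose independent $\ell_0,\ell_1\in W^*$ and put $t=\ell_1/\ell_0$. The generic member $N_t$ of this pencil of hyperplane sections is a quadric over $F(t)$ to which the induction hypothesis applies, and $F(t)(N_t)=F(N)$. Its prime divisors come from prime divisors of $N$, except for the base locus $\Sigma=\{\ell_0=\ell_1=0\}$. If $n=2$, then $\Sigma=\textup{Spec}\,E$, which splits $\pi$. If $n=3$, then $\Sigma$ is a conic, and as $F$ is infinite we may choose the pencil so that $\Sigma$ is not contained in the support of $\textup{div}(p)$. In both cases $p$ is admissible on $N_t$. Therefore $p=p_1(t)\gamma$, with $p_1\in F(t)^*$ and $\gamma\in G(\pi_{F(N)})$.

Consider a monic irreducible polynomial occurring in $p_1$ with odd exponent. Let $\tau$ be a root, and $\ell=\ell_1-\tau\ell_0$. Along each component of $N_\ell$, either $p$ or $\gamma$ has odd order, so that component splits $\pi$. By Step 1, $[\ell]$ lifts to a point $y\in B$ with residue field $F(\tau)$. The polynomial equals $\nu_y$, so it lies in $\mathcal{G}$ by Step 3. Hence $p\in\mathcal{G}$.
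\end{proof}

\section{Splitting fields of twice odd degree}\label{Odd}

In this section $q$ is as in Thm.\ \ref{Main}, and we assume $D$ is a division algebra. Let $C$ be its conic, $K=k(C)$, and $\infty\in C$ a point of degree 2. Note that $q_K\in I^3K$. Let $T$ be a component of the variety of 6-dimensional totally isotropic subspaces of $q$. By Springer's theorem, a field splits $q$ as soon as $T$ has a zero-cycle of odd degree over it.

\begin{prop}\label{Descent}
Assume $q_K$ is anisotropic. Let $X$ be the quadric of a $k$-form which is isometric to $q$ over $K$, and suppose a quadratic extension of $k(X)$ splits $q$. Let $Y\subset X$ be a smooth subquadric of positive dimension such that every $q$-admissible function on $Y_K$ lies in $K^*\cdot G(q_{K(Y)})$. Then there is a closed point $P\in C$ of degree $2$ modulo $4$ such that $k(P)(Y)$ splits $q$.
\end{prop}

\begin{proof}
The quadratic extension splits $D$, while $k(X)$ does not. So it gives a point of degree 2 on $(C\times T)_{k(X)}$ whose image on $C_{k(X)}$ has degree 2. Let $Z\subset C\times X\times T$ be its closure. The push-forward of $Z$ to $C\times X$ has class $[\infty\times X]+m[C\times S]$, where $S$ is a hyperplane section of $X$ and $m\in\mathbb{Z}$.

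We claim that $m$ is even. Over $K(X)$ the conic has a rational point, and $X$ contains a line by \ref{Known}(a). Pulling $[Z]$ back to $\textup{point}\times\textup{line}\times T$ gives a zero-cycle of degree $m$. But $K(X)$ does not split $q$, since $q_K$ is anisotropic and not similar to a Pfister form. This proves the claim.

Now pull $[Z]$ back to $C\times Y\times T$, and push a representing cycle forward to a divisor $\Delta$ on $C\times Y$. Over a component of $\Delta$ with odd multiplicity, $T$ has a point of odd degree, so such a component splits $q$. Since $m$ is even, there is $p\in k(C\times Y)^*$ with
$$\textup{div}(p)\equiv\Delta-\infty\times Y \pmod 2.$$
Then $p$ is admissible on $Y_K$, so $p=p_0\gamma$ with $p_0\in K^*$ and $\gamma\in G(q_{K(Y)})$.

The divisor $\textup{div}(p_0)+\infty$ on $C$ has degree 2, and all closed points of $C$ have even degree. So some point $P$ of degree $2$ modulo $4$ occurs in it with odd multiplicity. Then either $P\times Y$ has odd multiplicity in $\Delta$, or $\gamma$ has odd order along $P\times Y$. In both cases $k(P)(Y)$ splits $q$.
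\end{proof}

\begin{thm}\label{TwiceOdd}
The form $q$ is split by an extension of $k$ of degree $2$ modulo $4$.
\end{thm}

\begin{proof}
The hypotheses on $q$ are preserved by extensions of odd degree and by purely transcendental extensions. The conclusion descends along both, because it says that $T$ has a zero-cycle of degree $2$ modulo $4$.

\step{Step 1: We may assume $q_K$ is anisotropic.}
Otherwise, by \ref{Known}(a) and \ref{Conics}(a), we have $q_K\sim\lambda\pi_K$ for some $\lambda\in k^*$ and some 3-fold Pfister form $\pi$ over $k$. Then $q\sim\lambda\pi+\rho\otimes\sigma$ for some form $\sigma$, and the Clifford invariant shows that $\dim\sigma$ is odd. So $q\equiv\pi+\mu\rho\bmod I^4$ for some $\mu$, and Lemma \ref{Symbol} applies.

\step{Step 2: We may assume $q\sim\theta+\rho$, with $\theta\in I^3$ of dimension 12.}
Apply Prop.\ \ref{Descent} with $X=Q$ and $Y$ a smooth plane conic in $Q$. The hypotheses hold by Lemma \ref{Kernel}, \ref{Known}(a) and Lemma \ref{ConicLemma}. We get a point $P$ such that $k(P)(Y)$ splits $q$. If $q_{k(P)}$ were anisotropic, it would be the product of a 3-dimensional form with the anisotropic 2-fold Pfister form of $Y$. This is impossible, as $q_{k(P)}\in I^3$. So $q_{k(P)}$ is isotropic.

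After an odd degree extension of $k$, there is therefore a field $k(\sqrt e)$ over which both $q$ and $\rho$ are isotropic. After scaling $q$, both forms contain $\pf e$. So the anisotropic part $\theta\in I^3$ of $q\perp-\rho$ has dimension at most 12. By Step 1 the dimension is 12, and $\theta_K\cong q_K$.

\step{Step 3: A generic decomposition of $\theta$.}
By \ref{Known}(a), $\theta=q_h$ for a hermitian space $(V,h)$ of rank 6 and trivial discriminant over some $E=k(\sqrt a)$. Let $\tilde k$ be the function field of the affine $k$-space $V^3$. Orthogonalize the three generic vectors, and let $u_4,u_5,u_6\in\tilde k^*$ be the resulting values of $h$. Complete them to a diagonalization $\qf{u_1,\dots,u_6}$ with $-u_1\cdots u_6$ a square. Put
$$\lambda=u_1u_2u_3,\quad b=-u_2u_3,\quad c=-u_1u_3,\quad d=-u_5u_6,\quad f=-u_4u_6,$$
and let $\pi_1=\pf{a,b,c}$, $\pi_2=\pf{a,d,f}$ and $\phi=\pf a\otimes\qf{d,f,-df}$. Then over $\tilde k$,
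$$\lambda\theta\cong\pf a\otimes\qf{-b,-c,bc}\perp\phi\sim\pi_1-\pi_2.$$
Let $g=b\pf a\perp\qf{-bc}$. The form $\phi\perp-g$ is a subform of $\lambda\theta$, so it is anisotropic over $\tilde k(C)$. The form $\pf a\perp-g=\pf{a,b}\perp\qf{bc}$ is a neighbour of $\pi_1$, and multiplying it by $-c$ gives a subform of $\lambda\theta$. So its quadric $N$ is a subquadric of the quadric $X$ of $\theta$.

We apply Prop.\ \ref{Descent} over $\tilde k$ to $N\subset X$. A quadratic extension of $\tilde k(X)$ splits $q$, by \ref{Known}(a) and Lemma \ref{Symbol}. At every point of $N_{\tilde k(C)}$ we have $q\sim-\lambda\pi_2$, so the condition on admissible functions holds by Prop.\ \ref{Threefold}. We obtain a point $P\in C_{\tilde k}$ of degree $2$ modulo $4$ such that $\tilde k(P)(N)$ splits $q$, and hence $\theta$.

The anisotropic part of $\theta$ over $\tilde k(P)$ is therefore zero or similar to $\pi_1$. In the first case $\tilde k(P)$ splits $q$, and we are done. In the second case $\tilde k(P)$ splits $\pi_2$ as well as $\rho$. Then $\pi_2'\perp-\rho'$ is isotropic over an odd degree extension of $\tilde k$, and so over $\tilde k$.

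\step{Step 4: In the second case, $E$ splits $q$.}
Let $L$ be the function field of a component of the variety of maximal isotropic subspaces of $\theta$. Then $h_L$ is hyperbolic, $a$ is not a square in $L$, and $L(\sqrt a)/E$ is purely transcendental. In a hyperbolic basis, a triple of vectors is a pair $(A,B)$ of $3\times3$ matrices, with Gram matrix $A^*B+B^*A$. Using $A$ and $A^*B$ as coordinates, and then orthogonalizing, we see that $u_4,u_5,u_6$ are part of a set of independent generators of $L(V^3)$ over $L$. So $d,f$ are independent over $L$, and $L(V^3)/L(d,f)$ is purely transcendental. Hence
$$\pi_2'\perp-\rho'=(\qf{-a}\perp-\rho')\perp\pf a\otimes\qf{-d,-f,df}$$
is isotropic over $L(d,f)$. Since $\pf a_L$ is anisotropic, taking residues shows that $\qf{-a}\perp-\rho'$ is isotropic over $L$. Thus $\rho$ is split by $L(\sqrt a)$, and therefore by $E$. So $E$ splits $q\sim\theta+\rho$.
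\end{proof}

\section{Groups of type $E_7$}\label{Exc}

We start with two lemmas on multiples of $\pf a$, where $a$ is not a square and $E=k(\sqrt a)$. The second adapts Pfister's proof of \ref{Known}(a) to hermitian forms.

\begin{lem}\label{Subform}
Let $H=(a,d)$ be a division algebra and $L$ the function field of its conic. If $q_h=\pf a\otimes\qf{b_1,\dots,b_n}$ is anisotropic but becomes isotropic over $L$, then $h$ contains $x\qf{1,-d}$ for some $x\in k^*$.
\end{lem}

\begin{proof}
Write $H=E\oplus iE$, with $i^2=d$ and $j=\sqrt a\in E$. By \ref{Conics}(c),(d) the skew-hermitian form $\qf{jb_1,\dots,jb_n}$ is isotropic. For $u,v\in E$ we have
\begin{equation}\label{Formula}
\overline{(u+iv)}\,j\,(u+iv)=j(u\bar u+dv\bar v)-2ijuv.
\end{equation}
So there are $u,v\in E^n$, not both zero, with $h(\bar u,\bar u)=-d\,h(v,v)$ and $h(\bar u,v)=0$. Since $h$ is anisotropic, $v$ and $\bar u$ span the required subform.
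\end{proof}

\begin{lem}\label{HermPfister}
Let $\Theta\in I^4$ be a non-zero anisotropic multiple of $\pf a$ of dimension at most 24. Then $\Theta$ is divisible by $\pf{a,d}$ for some $d$.
\end{lem}

\begin{proof}
Choose a subform $x\pf{a,d_0}$ of $\Theta$. If $\Theta$ is similar to a Pfister form, take $d=d_0$. Otherwise $\dim\Theta=24$. By \ref{Known}(b), $\Theta$ has Witt index at least 4 over the function field of the conic of $(a,d_0)$. So Lemma \ref{Subform} applies to the complement of $x\pf{a,d_0}$. This gives $\Theta=x\pi\perp\Theta_1$, where $\pi$ is a 3-fold Pfister form, and both $\pi$ and the 16-dimensional form $\Theta_1$ are multiples of $\pf a$.

Let $y$ be a value of $\Theta_1$. The form $\Theta_1\perp-y\pi\in I^4$ is isotropic, so its Witt index is at least 4. By \ref{Herm}, $\Theta_1$ and $y\pi$ have a common subform similar to some $\pf{a,d}$. Over the function field of the conic of $(a,d)$, the form $\pi$ is split. There $\Theta_1$ is an isotropic 16-dimensional form in $I^4$, so it is split too. Hence $\pf{a,d}$ divides $\Theta$.
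\end{proof}

Until Thm.\ \ref{Springer} we assume that $k$ has characteristic 0.

\begin{blank}\label{Rost}\textbf{The Rost invariant.}
Let $G$ be the split simply connected group of type $E_7$, and $r:H^1(k,G)\to H^3(k,\mathbb{Q}/\mathbb{Z}(2))$ its Rost invariant. We write $G_\xi$ for the twist of $G$ by $\xi$, and use the following facts.
\begin{enumerate}
\item[(a)] If $r(\xi)=0$, then $\xi$ is trivial \cite{Ga01}.
\item[(b)] Under the twisting bijection $H^1(k,G_\xi)\to H^1(k,G)$, Rost invariants are shifted by $r(\xi)$ \cite{Gi00}.
\item[(c)] The Rost invariant of $G_\xi$ vanishes on classes coming from the centre, because the Tits class of $G_\xi$ is trivial \cite{GQ07}.
\item[(d)] The Rost invariant restricts to the Rost invariant on the simply connected cover of any simple subsystem subgroup. It is $e_3$ for split spin groups, it is $c\mapsto(c)\cup[H]$ for $\SL_1(H)$ with $H$ a quaternion algebra, and it is $h'\mapsto e_3(q_{h'}-q_h)$ for $\SU(h)$ \cite[\S31]{KMRT98}.
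\end{enumerate}
A \textit{root element} of $\textup{Lie}(G_\xi)$ is an element which is geometrically conjugate to a root vector. The lines spanned by root elements form a projective homogeneous variety of dimension 33. If it has a rational point, then its rational points are dense.
\end{blank}

\begin{blank}\label{M}\textbf{The subgroup of type $A_1+D_6$.}
Let $M=(\SL_2\times\Spin_{12})/\mu_2$ be the normalizer in $G$ of a root $\SL_2$. Its centre is $Z(M)=Z(G)\times Z(\SL_2)$. The 56-dimensional representation of $G$ restricts to $M$ as $(2\otimes12)\oplus32$.

A class $\eta\in H^1(k,M)$ determines a quaternion algebra $H$, and an algebra with orthogonal involution $(A,\sigma)$ of degree 12 and trivial discriminant. The central characters of the two summands above form a basis of the characters of $Z(M)$. So, by considering their Tits algebras, a pair $(H,(A,\sigma))$ arises in this way exactly when $[A]=[H]$ and one component of the Clifford algebra of $\sigma$ is split. The other component then has class $[H]$ \cite[(9.12)]{KMRT98}. If $H$ is a division algebra, the components are distinguished by their Brauer classes, so the pair determines $\eta$ up to the action of $H^1(k,Z(M))$.

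We write $r(\eta)$ for the Rost invariant of the image of $\eta$ in $H^1(k,G)$. If $H$ is split, then $\eta$ comes from $\Spin_{12}$, and $r(\eta)$ is the Arason invariant of a form to which $\sigma$ is adjoint. In general, by \ref{Rost}, the action of $H^1(k,Z(G))$ changes neither $G_\eta$ nor $r(\eta)$, and the action of $(c)\in H^1(k,Z(\SL_2))$ adds $(c)\cup[H]$ to $r(\eta)$. If $(c)\cup[H]=0$, then $c$ is a reduced norm. In that case $(c)$ is trivial in $H^1(k,\SL_1(H))$, so it fixes $\eta$.
\end{blank}

\begin{thm}\label{E7}
Let $\xi\in H^1(k,G)$, and suppose $r(\xi)=e_3(\theta)$ for a 12-dimensional form $\theta\in I^3$. Then $\textup{Lie}(G_\xi)$ contains a root element defined over $k$. In particular, $G_\xi$ is isotropic.
\end{thm}

\begin{proof}
By \ref{Rost}(a) we may assume $\theta$ is not hyperbolic. Write $\theta=\pf a\otimes\qf{u_1,\dots,u_6}$ as in \ref{Known}(a), and let $E=k(\sqrt a)$. Then $G_\xi$ splits over $E$, again by \ref{Rost}(a).

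\step{Step 1: A subgroup of type $A_7$.}
A general Borel subgroup over $E$ is opposite to its conjugate. Their intersection is a maximal $k$-torus, split by $E$, and $\textup{Gal}(E/k)$ acts on its roots by $-1$. So a subsystem of type $A_7$ gives a homomorphism $\SU(h)\to G_\xi$, for some hermitian form $h$ of rank 8 over $E$. The representation $\Lambda^4$ of $\SU(h)$ occurs in $\textup{Lie}(G_\xi)$ with multiplicity one, so its Tits algebra is trivial. This means that $h$ has trivial discriminant.

Any hermitian form $h'$ of rank 8 and trivial discriminant comes from a class in $H^1(k,\SU(h))$. This gives a class $\xi'\in H^1(k,G)$ with a homomorphism $\SU(h')\to G_{\xi'}$, and $r(\xi')=r(\xi)+e_3(q_{h'}-q_h)$. If $h'$ is hyperbolic, then $G_{\xi'}$ has $k$-rank at least 4 and trivial Tits class, so it is split by Tits' classification. Then $\xi'$ comes from the centre, and $r(\xi')=0$. We conclude that $r(\xi)=e_3(q_h)$, and that $r(\xi')=e_3(q_{h'})$ for every $h'$.

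If $h$ is isotropic, a hyperbolic plane gives a split root $\SL_2$ in $G_\xi$, and we are done. So assume $h$ is anisotropic.

\step{Step 2: A subgroup of type $A_1+D_6$.}
Scale $\theta$ so that $q_h\perp-\theta$ is isotropic. Its anisotropic part satisfies the hypotheses of Lemma \ref{HermPfister}. So there is a division algebra $H=(a,d)$ such that $q_h\sim\theta$ over the function field $L$ of its conic. By Lemma \ref{Subform},
$$h=x\qf{1,-d}\perp h_6,\qquad h_6=\qf{b_1,\dots,b_6}.$$
The first summand gives a subgroup $\SL_1(H)\subset G_\xi$ which is geometrically a root $\SL_2$. Hence $\xi$ comes from a class $\eta\in H^1(k,M)$ with quaternion algebra $H$.

We claim that its involution $(A,\sigma)$ is adjoint to $\qf{jb_1,\dots,jb_6}$, where $j=\sqrt a\in H$. The group $\SU(h_6)$ centralizes $\SL_1(H)$, and geometrically it acts on the 12-dimensional representation as $6\oplus6^*$. So it generates a subalgebra $M_6(E)\subset A$, on which $\sigma$ is adjoint to $h_6$. This subalgebra is the centralizer of a skew element $\iota$ with $\iota^2=a$. Let $\sigma$ be adjoint to the skew-hermitian right $H$-module $(U,s)$, and put $U_0=\{w\in U\mid \iota w=wj\}$. Then $U=U_0\otimes_EH$. Since $\iota$ is skew, the values of $s$ on $U_0\times U_0$ commute with $j$. So $s|_{U_0}$ is $j$ times a hermitian form over $E$, which has the same adjoint involution as $h_6$ and is therefore similar to it. This proves the claim.

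The forms $\pf a\otimes\qf{b_1,\dots,b_6}$ and $\theta$ are isometric over $L$. By \ref{Conics}(c), it follows that $\sigma$ is also adjoint to $\qf{ju_1,\dots,ju_6}$.

\step{Step 3: Comparison with an isotropic group.}
Consider the hermitian form
$$h'=u_6\qf{1,-d}\perp\qf{u_1,\dots,u_5,du_6}.$$
It is isotropic and $q_{h'}\sim\theta$. So the class $\xi'$ from Step 1 has $r(\xi')=r(\xi)$, and $\textup{Lie}(G_{\xi'})$ has a rational root element. As in Step 2, $\xi'$ comes from some $\eta'\in H^1(k,M)$ with quaternion algebra $H$ and with involution adjoint to $\qf{ju_1,\dots,ju_5,jdu_6}$. By (\ref{Formula}) we have $\qf{jd}\cong\qf j$, so this involution is isomorphic to $\sigma$.

By \ref{M}, the classes $\eta$ and $\eta'$ differ by an element of $H^1(k,Z(G))$ and an element $(c)\in H^1(k,Z(\SL_2))$. Their Rost invariants agree, so $(c)\cup[H]=0$ and $(c)$ acts trivially. Therefore $G_\xi\cong G_{\xi'}$.
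\end{proof}

\begin{lem}\label{RootElement}
Let $\eta\in H^1(k,M)$ have quaternion algebra $H$ and involution $(A,\sigma)$. If $\textup{Lie}(G_\eta)$ has a rational root element, then for some $e\in k^*$ the field $k(\sqrt e)$ splits $H$ and makes $\sigma$ hyperbolic.
\end{lem}

\begin{proof}
First we work over $\bar k$. For $x$ in $\textup{Lie}(G)=\mathfrak{sl}_2\oplus\mathfrak{so}_{12}\oplus(2\otimes32')$, let $x_1$ and $x_2$ be the first two components, viewed as matrices of size 2 and 12. Choose a subsystem subalgebra $\mathfrak{sl}_3$ containing $\mathfrak{sl}_2$ as its upper left block. The element $\delta=\textup{diag}(1,1,-2)$ lies in $\mathfrak{so}_{12}$. It is the sum of two coroots which have the same $D_6$-component $\frac12(\pm1,\dots,\pm1)$. So $\delta$ acts on the 12-dimensional representation with eigenvalues $\pm1$.

Let $x\in\mathfrak{sl}_3$ be a nilpotent matrix of rank one whose last diagonal entry is $-2\tau\neq0$. This is a root element. Its upper left block has eigenvalues $2\tau$ and $0$, so $x_1$ has eigenvalues $\pm\tau$, and $x_2=\tau\delta$. Thus
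\begin{equation}\label{Squares}
x_1^2 \text{ and } x_2^2 \text{ are the same non-zero scalar.}
\end{equation}
The connected stabilizer in $M$ of the line $[x]$ centralizes $x_1$ and $x_2$. So it lies in a connected group of dimension $1+36$. It is a proper subgroup, since the torus generated by $\delta$ moves $[x]$. Hence the $M$-orbit of $[x]$ has dimension at least $69-36=33$, and (\ref{Squares}) holds for a general root element.

By density of rational points, (\ref{Squares}) holds for some root element of $\textup{Lie}(G_\eta)$ defined over $k$. Then $x_1\in H$ is a pure quaternion and $x_2\in A$ is skew, with $x_1^2=x_2^2=e\in k^*$. Over $k(\sqrt e)$ the algebra $H$ splits, and the idempotent $\epsilon=\frac12(1+x_2/\sqrt e)$ satisfies $\sigma(\epsilon)=1-\epsilon$.
\end{proof}

\begin{thm}\label{Springer}
Let $k$ be any field of characteristic not 2, and $q\in I^2k$ a form of dimension 12. If $q$ is split by an extension of degree $2$ modulo $4$, then it is split by an extension of degree at most 2.
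\end{thm}

\begin{proof}
We first reduce to characteristic 0. By Springer's theorem the given extension may be taken separable. Lift $q$ to a complete discrete valuation ring of characteristic 0 with residue field $k$. By Hensel's lemma the lift satisfies the hypotheses. If it is split by an extension of degree at most 2, then $q$ is split by the residue field of that extension.

The Clifford invariant of $q$ has index at most 2. If it is trivial we use \ref{Known}(a). Otherwise it is the class of a quaternion division algebra $D$, with norm form $\rho$ and conic $C$; put $K=k(C)$. Scale $q$ so that it represents 1. Over some odd degree extension of $k$, the forms $q$ and $\rho$ have a common quadratic splitting field, so there the anisotropic part of $q\perp-\rho$ is divisible by a binary form. It lies in $I^2$ and has dimension less than 16, so its dimension is at most 12. By Springer's theorem, $q\sim\theta+\rho$ for a 12-dimensional form $\theta\in I^3k$.

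The given splitting field defines a point of $C$, and has odd degree over the residue field of its image $P\in C$. So $P$ has degree $2m$ with $m$ odd, and $k(P)$ splits $q$. Choose $p\in K^*$ with divisor $P-m\infty$. The second residues of $pq_K$ vanish away from $\infty$, and its first residue vanishes at $\infty$. Its anisotropic part has dimension 0, 8 or 12. By \ref{Conics}(c),(d), we have $pq_K\cong s_K$ for a skew-hermitian form $s$ of rank 6 over $D$.

Let $(A,\sigma)$ be adjoint to $s$. Since $q_K\in I^3K$, the discriminant of $\sigma$ is trivial and $K$ splits both components of its Clifford algebra. Their classes lie in $\{0,[D]\}$ and add up to $[D]$, so one of them is split. By \ref{M}, the pair $(D,(A,\sigma))$ comes from some $\eta\in H^1(k,M)$, and $r(\eta)_K=e_3(pq_K)=e_3(\theta)_K$. The kernel of the restriction map from $H^3(k,\mathbb{Q}/\mathbb{Z}(2))$ to $K$ is $k^*\cup[D]$ \cite{Pe95}. So after changing $\eta$ by an element of $H^1(k,Z(\SL_2))$, we have $r(\eta)=e_3(\theta)$.

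By Thm.\ \ref{E7} and Lemma \ref{RootElement}, there is a quadratic extension $F/k$ which splits $D$ and makes $\sigma$ hyperbolic. Then $F(C)$ splits $q$. Since $F(C)/F$ is purely transcendental, $F$ splits $q$.
\end{proof}

\begin{remark}
The existence of $\theta$ is essential in this argument. Qu\'eguiner-Mathieu and Tignol \cite{QT15} give an involution of degree 12 whose Arason invariant is represented by a class of order 2, but which does not become split and hyperbolic over any quadratic extension.
\end{remark}

\section{Ruledness}\label{End}

\begin{proof}[Proof of Thm.\ \ref{Main}]
By Lemma \ref{Kernel}, $q\in I^2$ and its Clifford invariant is a quaternion algebra $D$. If $D$ is split, then $q\in I^3$ and \ref{Known}(a) applies. Otherwise, by Thm.\ \ref{TwiceOdd} and Thm.\ \ref{Springer}, $q$ is split by a quadratic extension $k(\sqrt a)$. Since $q$ is anisotropic, it is divisible by $\pf a$.
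\end{proof}

\begin{proof}[Proof of Thm.\ \ref{Ruled}]
We have already recalled that $Q$ is not ruled if $i_1(q)=1$.

Suppose $i_1(q)=2$. By Thm.\ \ref{Main}, $Q$ is defined by $\sum_{i=1}^6b_ic_i\bar c_i=0$ with $c_i\in E=k(\sqrt a)$. Let $Q'$ be the quadric of $\pf a\otimes\qf{b_1,\dots,b_5}\perp\qf{b_6}$. The map
$$[c_1,\dots,c_6]\mapsto\big([c_1c_6^{-1},\dots,c_5c_6^{-1},1],\,[c_6]\big)$$
is a birational map from $Q$ to $Q'\times\mathbb{P}(E)=Q'\times\mathbb{P}^1$. The Veronese map of \cite[\S2]{Mac09} is a birational map from $Q'$ to $X(J)$.

Suppose $i_1(q)>2$. By \ref{Known}(c), $q$ is similar to the restriction of $\omega\perp-c\,\omega$ to a 12-dimensional subspace $V\subset O^2$, where $\omega$ is the norm form of an octonion division algebra $O$. By the subform theorem $\omega$ stays anisotropic over $k(Q)$, so $[x,y]\mapsto z=xy^{-1}$ is a rational map on $Q$, with $\omega(z)=c$. Its generic fibre is open in the projective space of the totally isotropic subspace $V\cap\{(zy,y)\mid y\in O\}$. This subspace has dimension at least 4, so $Q$ is ruled.

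The other dimensions up to 15 are covered by \cite{To07} and \cite{To09}.
\end{proof}

\begin{remark}
Thm.\ \ref{Main} also identifies the motives of these quadrics. If $\dim q=12$ and $i_1(q)=2$, then \cite[6.1]{Vi04} gives $\mathcal{M}(Q)\cong F^1_6\oplus F^1_6\{1\}$. Here $F^1_6$ is the higher form of the motive of $b$, which appears in MacDonald's decomposition of $\mathcal{M}(X(J))$ in characteristic 0 \cite{Mac09}.
\end{remark}

\end{document}
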